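\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\bz}{\mathbf{Z}}
\newcommand{\bc}{\mathbf{C}}
\newcommand{\Fp}{\mathbf{F}_p}

\begin{document}

\title[Limits of combinatorial descriptions]{Limits of combinatorial descriptions of PBW crystals: the NP-completeness of trails and the classification of simply braided words}
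\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The crystal $B(\infty)$ can be described in PBW coordinates by bracketing rules, which require a simply braided reduced word, or through the trails of Berenstein and Zelevinsky, which exist for every word but are not defined combinatorially. We prove that recognizing trails is NP-complete, already in type $A$, for the standard reduced word and for sums of four fundamental weights. We also show that trails need not be the lattice points of a convex set. It follows that deciding whether an idempotent $e(\nu)$ is nonzero in a cyclotomic quiver Hecke algebra of type $A$, or in a modular group algebra of a symmetric group, is NP-complete. Finally, we classify the simply braided words in all finite types. There are none in types $E_8$ and $F_4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Each reduced word $\ii$ for the longest element of the Weyl group gives a PBW basis, and so identifies the crystal $B(\infty)$ with the set of Kostant partitions \cite{Lus}. Salisbury, Schultze and Tingley \cite{SST} showed that the crystal operators then follow a bracketing rule whenever $\ii$ is \emph{simply braided}. They showed that Littelmann's nice words \cite{Lit} have this property, and left open whether any word has it in types $E_8$ and $F_4$. For an arbitrary word, Berenstein and Zelevinsky \cite{BZ} expressed the string lengths, the changes of parametrization and the string cones in terms of \emph{trails}. A trail is an exponent vector $\cc$ for which the monomial
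\[
F_{i_L}^{c_L}\cdots F_{i_2}^{c_2}F_{i_1}^{c_1}
\]
in the Chevalley generators is nonzero on a given weight space. To make their formulas combinatorial, one would like a rule saying when this happens. Joseph \cite{Jos} took up this problem for Kac--Moody algebras, expecting the trails to be the integer points of a convex set. The same problem arises for cyclotomic quiver Hecke algebras, where it asks which of the idempotents $e(\nu)$ are nonzero. Hu and Shi \cite{HS} single it out as one of the open problems about these algebras.

We determine the reach of simply braided words, and show that trails have no efficient description in general. Our main result, Theorem~\ref{th:main}, is that recognizing trails is NP-complete. This holds for $\mathfrak{sl}_N$, for the standard reduced word, for trails joining two extremal weights, and for highest weights that are sums of only four fundamental weights. So there is no polynomial time rule unless $\mathrm{P}=\mathrm{NP}$, and no system of efficiently checkable obstructions unless $\mathrm{NP}=\mathrm{coNP}$. The proof also shows, unconditionally, that an integer point midway between two trails can fail to be a trail. Hence no system of linear inequalities describes them. We deduce NP-completeness for the idempotents $e(\nu)$, for residue sequences of standard Young tableaux, and for certain coefficients of canonical basis elements in monomials. We also deduce that the trails in Joseph's problem are NP-hard to recognize and do not form a convex set of lattice points. For sums of two fundamental weights the problem is easy. We have not settled the case of three.

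Our second result, Theorem~\ref{th:class}, is that a word is simply braided if and only if it is nice, up to commutations. In particular the cases $E_8$ and $F_4$ left open in \cite{SST} have a negative answer. The two proofs are independent of each other.

Several positive results should be compared with ours. Reineke \cite{Rei} described the crystal operators for words adapted to certain quivers, and Genz, Koshevoy and Schumann \cite{GKS} did so for all words in type $A$. Kanakubo, Koshevoy and Nakashima \cite{KKN} gave an algorithm listing the trails that define the string cones of classical type. Those trails lie in fundamental representations of finite type, to which our hardness theorem does not apply. Hu and Shi \cite{HS} gave an exact criterion for $e(\nu)\ne0$, namely the nonvanishing of a sum over permutations with terms of both signs. Our proof uses the ladder webs of \cite{CKM} and their colorings \cite{MOY}, in an elementary form. Hardness results for planar edge colorings were known \cite{Marx}, but they prescribe colors on freely chosen edges, whereas a highest weight vector only provides nested sets of colors on the boundary.

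\section{Background}

Let $\mathfrak g$ be a complex semisimple Lie algebra with index set $I$, simple roots $\alpha_i$, fundamental weights $\omega_i$, Chevalley generators $E_i,F_i$, roots $\Phi\supset\Phi^+$ and Weyl group $W$ with longest element $w_0$. Let $V(\lambda)$ be the irreducible module with highest weight $\lambda$ and highest weight vector $v_\lambda$. In Corollary~\ref{cor:KM} the same notation is used for a Kac--Moody algebra. For NP-completeness see \cite{GJ}. All integers in the input of a decision problem are written in unary.

\subsection{Convex orders and simply braided words}

A reduced word $\ii$ for $w_0$ orders $\Phi^+$ as $\alpha_{i_1}\prec s_{i_1}\alpha_{i_2}\prec\cdots$. The orders obtained are exactly the \defn{convex} ones, in which a root that is a sum of two positive roots lies between them \cite{Papi}.

By a \defn{plane} we mean an irreducible root system that is the intersection of $\Phi$ with a two-dimensional subspace. Two distinct positive roots are \defn{linked} if they lie in a plane. This holds whenever their sum or difference is a root. The first and last positive roots of a plane are its two simple roots. A $2$-term braid move exchanges two adjacent roots that are not linked, and any such pair can be exchanged. A longer braid move reverses an interval of the order consisting of all the positive roots of one plane.

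\begin{Definition}[{\cite[Definition 4.1]{SST}}]
The word $\ii$ is \defn{simply braided} if, for each $k\in I$, the root $\alpha_k$ can be brought to the front using $2$-term moves, together with longer moves that reverse an interval ending in $\alpha_k$.
\end{Definition}

A node $a$ is \defn{braidless} if its component of the Dynkin diagram has rank at most two, or if it has coefficient one in the highest root of that component or of its dual; see \cite[Lemma 3.1]{Lit}. An enumeration $a_1,\dots,a_r$ of $I$ is \defn{good} if each $a_k$ is braidless in the diagram on $\{a_k,\dots,a_r\}$. We call $\ii$ \defn{nice} if, after $2$-term moves and for some good enumeration, its order lists first the roots involving $\alpha_{a_1}$, then the remaining roots involving $\alpha_{a_2}$, and so on. By \cite[Lemma 3.2]{Lit} the enumeration determines such a word up to $2$-term moves.

\begin{Proposition}[{\cite[Lemma 4.17]{SST}}]\label{prop:nice}
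Nice words are simply braided.
\end{Proposition}

\subsection{Trails}

For any word $\ii=(i_1,\dots,i_L)$ and $\cc\in\bz_{\ge0}^L$, put $F(\ii,\cc)=F_{i_L}^{c_L}\cdots F_{i_1}^{c_1}$.

\begin{Definition}[\cite{BZ}]
Let $\gamma$ be a weight of $V(\lambda)$ and $\mu=\gamma-\sum_t c_t\alpha_{i_t}$. Then $\cc$ is an \defn{$\ii$-trail from $\gamma$ to $\mu$} if $F(\ii,\cc)$ is nonzero on the weight space $V(\lambda)_\gamma$.
\end{Definition}

The definition in \cite{BZ} uses the adjoint monomial in the $E_i$, which is equivalent. For $\mathfrak{sl}_N$ we will use the standard reduced word
\[
\ii^A=(1,2,\dots,N-1,\ \ 1,2,\dots,N-2,\ \ \dots,\ \ 1,2,\ \ 1).
\]

\subsection{Trails in type $A$}

Let $\mathfrak g=\mathfrak{sl}_N$ and $\lambda=\omega_{\kappa_1}+\cdots+\omega_{\kappa_\ell}$ with $\kappa_1\ge\cdots\ge\kappa_\ell$. We call $\ell$ the \defn{level} and $1,\dots,\ell$ the \defn{colors}. A \defn{row} is a sequence $(S_1,\dots,S_N)$ of sets of colors, called its \defn{sites}. Put $P_k=\{1,\dots,k\}$ and $\lambda_x=\#\{a:\kappa_a\ge x\}$. The \defn{initial row} is $(P_{\lambda_1},\dots,P_{\lambda_N})$.

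For adjacent positions $x$ and $y$, the \defn{transfer} $(x\to y;k)$ is performed by choosing $k$ colors in $S_x\setminus S_y$ and moving them from $S_x$ to $S_y$. There may be several ways to perform it, or none. The following is standard.

\begin{Lemma}\label{lem:color}
We have $F(\ii,\cc)v_\lambda\ne0$ if and only if the transfers $(i_t\to i_t+1;c_t)$, for $t=1,\dots,L$, can be performed in succession starting from the initial row.
\end{Lemma}

\begin{proof}
Embed $V(\lambda)$ in $\bigotimes_a\bigwedge^{\kappa_a}\bc^N$. Label a standard basis vector by the row in which $a\in S_x$ when the $x$th basis vector of $\bc^N$ occurs in the $a$th factor. Then $v_\lambda$ is the initial row, and $F_x^k/k!$ sends a row to the sum of all results of the transfer $(x\to x+1;k)$. All coefficients are nonnegative, so nothing cancels.
\end{proof}

The lemma also holds over $U_q(\mathfrak{sl}_N)$, where the coefficients are powers of $q$.

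\section{Examples: Two obstructions in type $A_3$}

We omit braces and commas when writing sets of colors.

\begin{Example}
Take $\lambda=\omega_3+\omega_1$ for $\mathfrak{sl}_4$. Then
\[
(12,1,1,\emptyset)\overset{F_3}{\longmapsto}(12,1,\emptyset,1)\overset{F_2}{\longmapsto}(12,\emptyset,1,1)\overset{F_1}{\longmapsto}(1,2,1,1)+(2,1,1,1)\overset{F_3}{\longmapsto}0 .
\]
All five weights on this path occur in $V(\lambda)$, but the path is not a trail. The third step makes a binary choice, and the fourth asks that two neighboring sites be different. In \S\ref{ss:test} we will be able to ask that at least one of two given pairs of sites be different. That is enough to encode Boolean formulas.
\end{Example}

\begin{Example}\label{ex:block}
The word $(1,3,2,1,3,2)$ gives the order
\[
\alpha_1\prec\alpha_3\prec\alpha_1+\alpha_2+\alpha_3\prec\alpha_2+\alpha_3\prec\alpha_1+\alpha_2\prec\alpha_2 .
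\]
To bring $\alpha_2$ to the front by the allowed moves, we must at some point make $\alpha_1$ and $\alpha_1+\alpha_2$ adjacent. The highest root lies between them and is linked to both, so this cannot be done. In \S\ref{ss:class} we show that a similar obstruction occurs in every word that is not nice.
\end{Example}

\section{Results}

\subsection{Programs}

It is convenient to allow transfers in both directions.

\begin{Definition}
A \defn{program} consists of an initial row $(P_{\lambda_1},\dots,P_{\lambda_n})$, with $\ell=\lambda_1\ge\cdots\ge\lambda_n\ge0$, and a list of transfers. A \defn{run} is a way of performing all of the transfers in succession. The sizes of the sites at each stage are determined by the program. We require them to stay between $0$ and $\ell$, and call the program \defn{closed} if the final sizes equal the initial ones.

The \defn{double} of a program has two copies $a',a''$ of each color $a$. Its initial sites contain both copies of their original colors, and each transfer moves twice as many colors. The primed and the doubly primed colors form its two \defn{layers}.
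\end{Definition}

The \defn{reverse} of a list of transfers is obtained by reading it backwards and replacing each $(x\to y;k)$ by $(y\to x;k)$. Whenever a list has been performed, its reverse can be performed so as to undo it.

\begin{Lemma}\label{lem:compile}
From a closed program one can compute in polynomial time an integer $N$, a weight $\mu\in W\lambda$ of $\mathfrak{sl}_N$, and a vector $\cc$ with entries in $\{0,\dots,\ell\}$, with the following properties.
\begin{enumerate}
\item The vector $\cc$ is an $\ii^A$-trail from $\lambda$ to $\mu$ if and only if the program has a run.
\item If the double has a run, then $\cc$ is the midpoint of two $\ii^A$-trails from $\lambda$ to $\mu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let the program have $n$ sites and $L$ transfers. Put $N=n+L+nL$ and pad the row on the right with empty sites. We imitate the program using only transfers to the right, in such a way that after $M$ leftward transfers of the program its row $(S_1,\dots,S_n)$ occupies the positions $M+1,\dots,M+n$.

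Replace $(x\to x+1;k)$ by $(M+x\to M+x+1;k)$. Replace $(x+1\to x;k)$ by the transfers $(M+y\to M+y+1;k_y)$ for $y=n,n-1,\dots,1$, where
\[
k_{x+1}=|S_{x+1}|-k,\qquad k_y=|S_y|\quad(y\ne x+1).
\]
For $y\ne x,x+1$ this moves a whole site into an empty position. For $y=x+1$ it leaves behind an arbitrary $k$-subset $K$ of $S_{x+1}$. For $y=x$ it adds all of $S_x$ to $K$, which is possible exactly when $K\cap S_x=\emptyset$. The total effect is the leftward transfer together with a shift by one position.

The new list has at most $nL$ transfers, each from a position at most $n+L$. For $t\le nL$, the $t$th increasing segment $(1,\dots,N-t)$ of $\ii^A$ contains all of these letters. Record the $t$th transfer in that segment, and set all other entries of $\cc$ to zero. The final sizes are a shift of the initial ones, so they define a weight $\mu\in W\lambda$. Now (1) follows from Lemma~\ref{lem:color}.

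The same construction turns the double into the list of transfers given by $2\cc$. Restricting a run to each layer gives trails $\cc',\cc''$ from $\lambda$ to weights $\mu',\mu''$, with $\cc'+\cc''=2\cc$ and hence $\mu'+\mu''=2\mu$. Since $\mu$ is a vertex of the weight polytope of $V(\lambda)$, we have $\mu'=\mu''=\mu$.
\end{proof}

Suppose that two adjacent sites satisfy $S\supsetneq S'$. The transfer of $|S|-|S'|$ colors from $S$ to $S'$ can be performed in exactly one way, and it exchanges the two sets. We call this transfer a \defn{swap}.

\subsection{A test on five sites}\label{ss:test}

From now on $\ell=4$. Call a site \defn{small} if it is $1$ or $2$, \defn{large} if it is $123$ or $124$, and \defn{full} if it is $1234$. Every small site is contained in every large site. A pair of small sites, or of large sites, is \defn{mixed} if its two members are different.

\begin{Lemma}\label{lem:test}
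Let $(Y',Y,Z,X,X')$ be five consecutive sites, with $Y',Y$ large, $Z$ full, and $X,X'$ small. The transfers
\begin{equation}\label{eq:six}
\begin{gathered}
(Z\to X;2),\quad (X\to X';1),\quad (Z\to X;1),\\
(Y\to Z;2),\quad (Y'\to Y;1),\quad (Y\to Z;1)
\end{gathered}
\end{equation}
can be performed in this order if and only if $(X,X')$ or $(Y',Y)$ is mixed.
\end{Lemma}

\begin{proof}
Write $X=\{u\}$ and $Y=\{1,2,m\}$, where $\{u,\bar u\}=\{1,2\}$ and $\{m,\bar m\}=\{3,4\}$.

Suppose neither pair is mixed. Since $u\in X'$, the color $u$ cannot leave $X$, and so it cannot leave $Z$. After three transfers we therefore have $Z=\{u\}$. The last three transfers must fill $Z$, so they must bring it the color $\bar m$. This is impossible, as $\bar m$ lies in neither $Y$ nor $Y'$.

Otherwise, move the colors shown in the appropriate line of the following table. Each line works whether or not the other pair is mixed.
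\[
\begin{array}{ccccccc}\toprule
&Z\to X&X\to X'&Z\to X&Y\to Z&Y'\to Y&Y\to Z\\\midrule
X'\ne X&\bar u,\ m&u&u&1,\ 2&1&m\\
Y'\ne Y&3,\ 4&3&\bar u&\bar u,\ m&\bar m&\bar m\\\bottomrule
\end{array}\qedhere
\]
\end{proof}

A \defn{test} is the list \eqref{eq:six} followed by its reverse. It restores the sizes $(3,3,4,1,1)$.

\begin{Lemma}\label{lem:restore}
However a test is performed on sites as in Lemma~\ref{lem:test}, it leaves $Z$ full and preserves each of the pairs $(X,X')$ and $(Y',Y)$ up to the order of its members.
\end{Lemma}

\begin{proof}
The number of occurrences of each color in the five sites is unchanged. The colors $1$ and $2$ occur $2+2+2+1+1$ times in all, which is the most that sites of sizes $(3,3,4,1,1)$ can hold. So after the test the sites of size one are small and those of size three are large. The number of small sites equal to $2$ is the number of occurrences of the color $2$, minus three. The number of large sites equal to $124$ is the number of occurrences of the color $4$, minus one. Both numbers are therefore unchanged.
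\end{proof}

Thus a pair can be tested any number of times without affecting whether it is mixed.

\subsection{Recognizing trails is NP-complete}

\begin{Theorem}\label{th:main}
From a Boolean formula $\varphi$ in conjunctive normal form with three literals per clause, one can compute in polynomial time an integer $N$, a weight $\lambda=\omega_{\kappa_1}+\cdots+\omega_{\kappa_4}$ of $\mathfrak{sl}_N$ with distinct $\kappa_a$, a weight $\mu\in W\lambda$, and a vector $\cc$ with entries in $\{0,\dots,4\}$, with the following properties.
\begin{enumerate}
\item The vector $\cc$ is an $\ii^A$-trail from $\lambda$ to $\mu$ if and only if $\varphi$ is satisfiable.
\item For every $\varphi$, the vector $\cc$ is the midpoint of two $\ii^A$-trails from $\lambda$ to $\mu$.
\end{enumerate}
Consequently, recognizing $\ii^A$-trails from $\lambda$ to an extremal weight is NP-complete in level four, and these trails need not be the lattice points of a convex set.
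\end{Theorem}

\begin{proof}
We build a closed program in three stages.

\emph{Stage 1.} Consider the row consisting of one site $P_4$, then the six sites
\[
P_3,\ P_4,\ P_2,\ P_4,\ P_2,\ P_3
\]
for each clause, and then the four sites $P_1,P_2,P_0,P_1$ for each variable. Let the initial row be its rearrangement by decreasing size. Every size occurs, so the $\kappa_a$ are distinct. Begin with swaps that put the initial row in the order just described. Next transfer one color from $P_4$ to $P_2$ in each of the two pairs $(P_4,P_2)$ of each clause, and one color from $P_2$ to $P_0$ for each variable. These choices are independent, and afterwards every site is small, large or full.

The four sites of a variable $x$ are now in one of the two states
\[
(1,2\mid 1,1),\qquad(1,1\mid 2,1).
\]
Assign the first pair to the literal $x$ and the second to $\neg x$. Exactly one of them is mixed, and we declare that literal true. The six sites of a clause are in one of the four states
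\begin{equation}\label{eq:clause}
\begin{aligned}
&(123,123\mid124,123\mid124,123),&\quad&(123,124\mid123,123\mid124,123),\\
&(123,124\mid123,124\mid123,123),&&(123,123\mid124,124\mid123,123).
\end{aligned}
\end{equation}
In every state at least one of the three pairs is not mixed. For $j=1,2,3$, in the $j$th state the $j$th pair is the only one that is not mixed.

\emph{Stage 2.} For each clause and each $j\in\{1,2,3\}$, test the $j$th pair of the clause against the pair of its $j$th literal. To do so, first use swaps to make the large pair, the full site and the small pair consecutive, in this order. This can be done without changing the relative order of the large sites or that of the small sites. So only sites of different sizes need to be exchanged. By Lemma~\ref{lem:restore} all sites are small, large or full between tests, in every run. Sites of different sizes are therefore nested, and the swaps do exchange them.

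\emph{Stage 3.} Append the reverse of Stages 1 and 2. This closes the program and does not affect the existence of a run, for the program or for its double.

Suppose there is a run. By Lemma~\ref{lem:restore}, whether a pair is mixed is settled in Stage~1. Each clause has a pair that is not mixed, and by Lemma~\ref{lem:test} the corresponding literal is true. So $\varphi$ is satisfiable. Conversely, take a satisfying assignment and a true literal in each clause, say the $j$th. In Stage~1 choose that assignment, and the $j$th state in \eqref{eq:clause}. Then every test can be performed, so there is a run.

We claim that the double always has a run. Perform Stage~1 and all swaps separately in the two layers. In one layer make every variable true and put every clause in the first state. In the other make every variable false and put every clause in the second state. Then the pair of each literal is mixed in exactly one layer, and each pair of each clause fails to be mixed in at most one layer.

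Consider one test. The relabeling $1'\leftrightarrow1''$, $2'\leftrightarrow2''$ fixes the doubled large and full sites, since they contain all four of these colors. It exchanges the two layers of the doubled small sites. After relabeling if necessary, each layer therefore has a mixed pair among the two being tested, and we can perform \eqref{eq:six} in each layer. The rules for transfers do not depend on the names of the colors, so the doubled list \eqref{eq:six} can also be performed without relabeling. We then undo it with the second half of the test. This proves the claim.

The program has polynomial size, so (1) and (2) follow from Lemma~\ref{lem:compile}. Satisfiability of such formulas is NP-complete \cite{GJ}, and Lemma~\ref{lem:color} provides a short certificate for any trail from $\lambda$. This gives NP-completeness. For the last assertion take $\varphi$ unsatisfiable.
\end{proof}

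\begin{Remark}
The coefficient of the extremal vector of weight $\mu$ in $\exp(t_LF_{i_L})\cdots\exp(t_1F_{i_1})v_\lambda$ is a product of four minors, and its exponent vectors are the trails from $\lambda$ to $\mu$. So a product of four minors, written in Lusztig's coordinates for $\ii^A$, can miss lattice points of its Newton polytope. A minimum of linear forms over trails depends only on that polytope. For this reason Theorem~\ref{th:main} does not make the crystal operators themselves hard to compute.
\end{Remark}

Neither phenomenon occurs with two colors.

\begin{Proposition}
In type $A$ and level at most two, for any word $\ii$, the $\ii$-trails from $\lambda$ can be recognized in polynomial time, and they are all of the lattice points in their convex hull.
\end{Proposition}

\begin{proof}
Let $H(t,x)$ be the total size of the first $x$ sites after $t$ transfers. It is an affine function of $\cc$ with integer coefficients. A run is determined by the number $h(t,x)$ of those sites that contain the color $1$. An integer array $h$ comes from a run exactly when
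\begin{itemize}
\item $h(0,x)=\min(x,\kappa_1)$, and $h(t,x)=h(t-1,x)$ for $x\ne i_t$;
\item both $h$ and $H-h$ are weakly decreasing in $t$;
\item both $h$ and $H-h$ increase by at least $0$ and at most $1$ when $x$ increases by one.
\end{itemize}
For fixed $\cc$, each condition is an integer bound on one unknown or on a difference of two unknowns. Such a system is totally unimodular. So it has an integer solution if it has a real one, and this can be decided in polynomial time \cite[Chapter 19]{Sch}. The conditions are linear in $(h,\cc)$, so a real solution exists for every $\cc$ in the convex hull of the trails.
\end{proof}

\subsection{Idempotents, residue sequences and string cones}

Let $R^\lambda$ be the cyclotomic quiver Hecke algebra of type $A_{N-1}$ over a field. Its idempotents $e(\nu)$ are indexed by sequences $\nu=(\nu_1,\dots,\nu_d)$ in $I$. The group algebra $\Fp\mathfrak S_d$ has similar idempotents for $\nu\in\Fp^d$, the projections onto the simultaneous generalized eigenspaces of the Jucys--Murphy elements \cite{BK}.

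\begin{Corollary}\label{cor:idem}
The following problems are NP-complete.
\begin{enumerate}
\item Given $N$, a weight $\lambda$ of level four and $\nu$, decide whether $e(\nu)\ne0$ in $R^\lambda$.
\item Given a prime $p$ and $\nu\in\Fp^d$, decide whether $e(\nu)\ne0$ in $\Fp\mathfrak S_d$. Equivalently, decide whether $\nu$ is the residue sequence of a standard Young tableau.
\item Given $N$, a weight $\lambda$ of level four, $\mu\in W\lambda$ and a monomial in the $F_i$, decide whether the canonical basis element of $U_q^-(\mathfrak{sl}_N)$ taking $v_\lambda$ to the extremal vector of weight $\mu$ occurs in the monomial.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) By \cite{KK}, the Grothendieck group of finitely generated projective $R^\lambda$-modules is an integral form of $V(\lambda)$ in which $R^\lambda e(\nu)$ has class $F_{\nu_d}\cdots F_{\nu_1}v_\lambda$. A nonzero projective module has nonzero class. Apply Lemma~\ref{lem:color} and Theorem~\ref{th:main}.

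(2) The two formulations agree by \cite[Lemma 4.1]{HM}, and a tableau is a certificate. Take $N,\lambda,\cc$ from Theorem~\ref{th:main} and a prime $p$ with $N\le p\le2N$. Encode a row on an abacus with $p$ runners \cite[\S2.7]{JK} by placing a bead at position $(a-1)p+x-1$ whenever $a\in S_x$. Let $K=\sum_a\kappa_a$ be the number of beads. For $1\le x<p$, adding a box of residue $x-K$ to the associated partition is the same as performing $(x\to x+1;1)$.

The initial row leaves no gap above a bead on any runner, so it gives a $p$-core $\pi$, with at most $4pK$ boxes. Let $\nu^0$ be the residue sequence of any standard tableau of shape $\pi$. No other partition has the same multiset of residues as the core $\pi$ \cite[Theorem 2.7.41]{JK}, so every tableau with residue sequence $\nu^0$ has shape $\pi$. Let $\nu$ be $\nu^0$ followed, for $t=1,2,\dots$, by $c_t$ copies of $i_t-K$, where $i_t$ is the $t$th letter of $\ii^A$. By Lemma~\ref{lem:color}, $\nu$ is a residue sequence exactly when $\cc$ is a trail.

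(3) The canonical basis elements that do not kill $v_\lambda$ map to a basis of $V(\lambda)$ \cite{Lus}, and $V(\lambda)_\mu$ is one-dimensional. So for a monomial of weight $\mu-\lambda$, the coefficient in question is nonzero exactly when the monomial does not kill $v_\lambda$. Apply the quantum form of Lemma~\ref{lem:color} and Theorem~\ref{th:main}.
\end{proof}

The trails attached to string cones in \cite{BZ,Jos} are more special. In highest weight conventions, the word $\ii=(i_1,\dots,i_L)$ is reduced, the module is a fundamental module $V(\omega_k)$, and the trail goes from $s_k\omega_k$ to $s_{i_L}\cdots s_{i_1}\omega_k$. Call these \defn{string trails}.

\begin{Corollary}\label{cor:KM}
For simply-laced Kac--Moody algebras, with the Dynkin diagram as part of the input, recognizing string trails is NP-hard. There are such algebras and reduced words for which the string trails are not the lattice points of a convex set.
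\end{Corollary}

\begin{proof}
Take $N,\lambda,\mu,\cc$ from Theorem~\ref{th:main}. Add to the diagram $A_{N-1}$ a node $0$ joined to $\kappa_1,\dots,\kappa_4$. The vector $F_0v_{\omega_0}$ spans the weight space $s_0\omega_0$ of $V(\omega_0)$, and it is a highest weight vector of weight $\lambda$ for $\mathfrak{sl}_N$. Choose $j_1,\dots,j_r$ such that applying $s_{j_1},\dots,s_{j_r}$ in turn takes $\lambda$ to $\mu$, strictly lowering the weight at each step. Then $s_0,s_{j_1},\dots,s_{j_r}$ strictly lower $\omega_0$ in turn. So $s_{j_r}\cdots s_{j_1}s_0$ is a reduced expression for the shortest element of its coset modulo the stabilizer $\mathfrak S_N$ of $\omega_0$. It follows that the word $(\ii^A,0,j_1,\dots,j_r)$ is reduced. A vector $(\mathbf d,0,\dots,0)$ is a string trail for this word exactly when $\mathbf d$ is an $\ii^A$-trail from $\lambda$ to $\mu$. Both assertions now follow from Theorem~\ref{th:main}.
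\end{proof}

\subsection{Classification of simply braided words}\label{ss:class}

We return to an arbitrary semisimple $\mathfrak g$ and fix a convex order $\prec$.

\begin{Definition}
Let $\lhd$ be the transitive closure of the relation ``$\beta\prec\delta$, and $\beta$ and $\delta$ are linked.'' If a simple root $\alpha_k$ is the last positive root of a plane, we call the set of its other positive roots a \defn{block}. The order is \defn{unobstructed} if, whenever $\beta\lhd\delta\lhd\beta'$ with $\beta$ and $\beta'$ in a block, $\delta$ is in that block.
\end{Definition}

\begin{Lemma}\label{lem:unob}
The order of a simply braided word is unobstructed.
\end{Lemma}

\begin{proof}
Let $\beta\lhd\delta\lhd\beta'$, with $\beta,\beta'$ in the block of a plane $\Pi$ whose last root is $\alpha_k$. Choose a chain
\[
\beta=\delta_0\prec\delta_1\prec\cdots\prec\delta_r=\beta'\prec\delta_{r+1}=\alpha_k
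\]
through $\delta$ in which consecutive terms are linked. Take a sequence of allowed moves bringing $\alpha_k$ to the front, and consider the first move that reverses some pair $\delta_s,\delta_{s+1}$. Just before it, the whole chain is in its original order. It is not a $2$-term move, so it reverses an interval that contains $\delta_s$ and ends in $\alpha_k$. This interval contains $\beta'$, so it consists of the positive roots of $\Pi$. It therefore contains $\beta$, and hence $\delta$.
\end{proof}

Now assume that $\prec$ is unobstructed, and let $\alpha_a$ be its first root. Put $J=I\setminus\{a\}$, and let $\Phi_d$ be the set of positive roots in which $\alpha_a$ has coefficient $d$. The sum of the root spaces for $\Phi_1$ is generated from $E_a$ by the $E_j$ with $j\in J$. So every root in $\Phi_1$ is reached from $\alpha_a$, through roots, by adding simple roots $\alpha_j$ with $j\in J$. We write $E_\beta$ for a root vector of weight $\beta$.

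\begin{Lemma}\label{lem:one}
If $\beta\in\Phi_1$, $\gamma\in\Phi_0$ and $\beta+\gamma$ is a root, then $\beta\prec\beta+\gamma\prec\gamma$.
\end{Lemma}

\begin{proof}
Use induction on the height of $\beta$. The case $\beta=\alpha_a$ holds since $\alpha_a$ is first. Otherwise write $\beta=\beta_0+\alpha_k$ with $\beta_0\in\Phi_1$ and $k\in J$. By induction $\beta_0\prec\beta\prec\alpha_k$, so $\beta_0$ and $\beta$ lie in a block. Put $\delta=\beta+\gamma$ and suppose that the conclusion fails, so that $\gamma\prec\delta\prec\beta$.

Since $[E_\gamma,[E_{\alpha_k},E_{\beta_0}]]\ne0$, the Jacobi identity shows that $\gamma+\alpha_k$ or $\beta_0+\gamma$ is a root. In the first case $\delta=\beta_0+(\gamma+\alpha_k)$, and induction gives $\beta_0\lhd\delta$. In the second, induction gives $\beta_0\lhd\beta_0+\gamma$. Also $\delta=(\beta_0+\gamma)+\alpha_k$ and $\delta\prec\alpha_k$, so convexity gives $\beta_0+\gamma\lhd\delta$. In both cases $\beta_0\lhd\delta\lhd\beta$. Hence $\delta$ lies in the span of $\beta$ and $\alpha_k$, which forces $\gamma=\alpha_k$. This contradicts $\gamma\prec\beta\prec\alpha_k$.
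\end{proof}

\begin{Lemma}\label{lem:two}
Suppose that the component of $a$ has rank at least three and that $\alpha_a$ is a long root of it. Then $\Phi_d=\emptyset$ for $d\ge2$.
\end{Lemma}

\begin{proof}
Otherwise let $\delta$ have least height in $\bigcup_{d\ge2}\Phi_d$. Then $\delta-\alpha_j$ is not a root for $j\in J$, so $\delta-\alpha_a$ is a root and lies in $\Phi_1$. Choose roots
\[
\alpha_a=\beta_0,\ \beta_1,\ \dots,\ \beta_r=\delta-\alpha_a,\qquad\beta_{s+1}-\beta_s=\alpha_{j_s},\quad j_s\in J.
\]
If $\delta$ is long, we choose them so that each step has a long root at one end or both. To see that this is possible, note that $\delta-\alpha_a$ is then long. A long root $\beta\in\Phi_1$ other than $\alpha_a$ has $(\beta,\alpha_a)<(\beta,\beta)$, so $(\beta,\alpha_j)>0$ for some $j\in J$. Thus we can descend from $\beta$ to the long root $s_j\beta$ in one or two steps, and continue until we reach $\alpha_a$.

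Each $\delta-\beta_s$ is a root. This is clear for $s=r$. If it holds for $s+1$, then $[E_{-\delta},[E_{j_s},E_{\beta_s}]]\ne0$. Since $[E_{-\delta},E_{j_s}]=0$, we get $[E_{-\delta},E_{\beta_s}]\ne0$, so it holds for $s$. In particular $\delta$ is linked to every $\beta_s$.

As $\alpha_a$ is first, $\beta_0\prec\delta\prec\beta_r$. So $\beta_s\lhd\delta\lhd\beta_{s+1}$ for some $s$. By Lemma~\ref{lem:one}, $\beta_s$ and $\beta_{s+1}$ lie in a block, and hence $\delta$ lies in the plane of $\beta_s$ and $\alpha_{j_s}$. The simple roots of this plane are $\alpha_{j_s}$ and some $\beta\in\Phi_1$, and $\beta$ has coefficient two in $\delta$. The plane is not of type $G_2$, so it is of type $B_2$, with $\delta=2\beta+\alpha_{j_s}$ long and both of its roots in $\Phi_1$ short. This contradicts our choice of the steps.
\end{proof}

\begin{Theorem}\label{th:class}
For a reduced word of $w_0$, the following are equivalent:
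\begin{enumerate}
\item it is simply braided;
\item its convex order is unobstructed;
\item it is nice.
\end{enumerate}
In particular, there are no simply braided words in types $E_8$ and $F_4$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:nice} and Lemma~\ref{lem:unob}, it remains to show that (2) implies (3). We use induction on the rank. With $a$ as above, we claim that $a$ is braidless, and that $\beta\prec\gamma$ whenever $\beta\in\Phi^+\setminus\Phi_0$ and $\gamma\in\Phi_0$ are linked.

Both claims are clear if the component of $a$ has rank at most two. Otherwise we may assume that $\alpha_a$ is long, since passing to coroots preserves reduced words, supports, planes and blocks. By Lemma~\ref{lem:two}, $a$ has coefficient one in the highest root, so it is braidless. The plane containing $\beta$ and $\gamma$ has as simple roots $\gamma$ and a root in $\Phi_1$, and their sum is a root. By Lemma~\ref{lem:one}, $\gamma$ is last in this plane. This proves the claims.

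It follows that $2$-term moves can be used to bring the roots involving $\alpha_a$ in front of all of $\Phi_0$. The restriction of $\prec$ to $\Phi_0$ is an unobstructed convex order for the diagram $J$, so it is nice by induction. Placing $a$ in front of its good enumeration proves (3).

Finally, the diagrams $E_8$ and $F_4$ have no braidless node.
\end{proof}

\section{Examples: A missing lattice point and the words of small rank}

\begin{Example}
Nine sites are enough for a program that has no run although its double has one. Take $\lambda=\omega_2+\omega_4+\omega_6+\omega_8$, so that the initial sizes are $(4,4,3,3,2,2,1,1,0)$. Use swaps to reach
\[
P_4,\quad P_3,\,P_4,\,P_2,\,P_3,\quad P_1,\,P_2,\,P_0,\,P_1,
\]
and transfer one color across the middle of each group of four. This produces two large pairs, exactly one of them mixed, and two small pairs, exactly one of them mixed. Test each large pair against each small pair, and close the program by appending its reverse.

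In one of the four tests neither pair is mixed, so there is no run. In the double, make opposite choices in the two layers. Every pair is then mixed in one layer, and the relabeling in the proof of Theorem~\ref{th:main} lets us perform all four tests. Lemma~\ref{lem:compile} turns this into an explicit vector $\cc$ with
\[
F(\ii^A,\cc)\,v_\lambda=0\qquad\text{and}\qquad F(\ii^A,2\cc)\,v_{2\lambda}\ne0 .
\]
\end{Example}

\begin{Example}
In rank two, including type $G_2$, both reduced words are nice. In type $A_3$ there are eight classes of reduced words up to $2$-term moves. By Theorem~\ref{th:class} the simply braided ones are the five classes of
\[
123121,\qquad123212,\qquad213213,\qquad321323,\qquad321232 .
\]
The other three are those of $212321$, $232123$ and the word $132132$ of Example~\ref{ex:block}.
\end{Example}

\end{document}
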